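# Rayless graphs and WAP subshifts of arbitrary countable height

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Akin and Glasner that transitive weakly almost periodic (WAP) subshifts can have arbitrary countable height. Every countable graph with no infinite path defines a WAP subshift, whose height is the clique rank of the graph plus one. The same argument gives completely scrambled WAP systems of every countable limit height.

## 1. Results

A *system* $(X,T)$ is a homeomorphism of a compact metric space. It is *transitive* if some two-sided orbit is dense. It is *WAP* if every element of $E(X)$, the pointwise closure of $\{T^n:n\in\mathbb Z\}$, is continuous. It is *completely scrambled* if all distinct points $x,y$ satisfy
$$\liminf_{n\to\infty}\operatorname{dist}(T^nx,T^ny)=0<\limsup_{n\to\infty}\operatorname{dist}(T^nx,T^ny).$$

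Let $R(x)$ be the set of limits of sequences $T^{n_j}x$ with $|n_j|\to\infty$. Put
$$Z_0(X)=X,\qquad Z_{\beta+1}(X)=\overline{\textstyle\bigcup_{x\in Z_\beta(X)}R(x)},$$
and take intersections at limit ordinals. The *height* of $X$ is the first ordinal at which this decreasing sequence stabilizes.

On $\{0,1\}^{\mathbb Z}$, let $S$ be the shift, $(Sx)(n)=x(n+1)$, and let $e$ be the zero sequence. Put
$$Z_0^*=\{e\},\qquad Z^*_{\beta+1}=\{x:R(x)\subseteq Z^*_\beta\},$$
and take unions at limit ordinals. These sets increase. The *height\** of a subshift $X$ is the least $\beta$ with $X\subseteq Z_\beta^*$.

**Theorem 1.** *For every countable ordinal $\alpha$ there is a countable transitive WAP subshift of $\{0,1\}^{\mathbb Z}$ whose height and height\* both equal $\alpha+1$.*

**Theorem 2.** *For every countable limit ordinal $\lambda$ there is a countable transitive WAP system of height exactly $\lambda$ such that both it and its inverse are completely scrambled.*

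### Previous work

Akin and Glasner [2, Theorem 5.35] proved Theorem 1, with the assertion about height\* for limit $\alpha$. They also proved Theorem 2 with "height greater than a given countable ordinal" in place of an exact height [2, §6]. This answered a question left open by Huang and Ye [6]. I know of no other proof of these results.

Shapovalov [8] had earlier constructed subshifts of arbitrarily large non-wandering depth, but their heights are bounded. Akin [1] recently gave a simple construction of countable systems of every countable height. His theorem does not assert that they are WAP or that they are subshifts.

### What is new

The examples below belong to Akin and Glasner's class of *labeled subshifts*. I take from [2] the idea of colouring digit positions, the description of limit points by erasing digits, and the use of inverse limits. Cones and disjoint unions of graphs correspond to their sums and unions of labels. Everything needed is proved here. The simplification comes from three changes.

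1. **WAP is checked directly.** The absence of an infinite path gives the double limit property in a few lines. This removes the auxiliary monoid action on labels, its enveloping semigroup, the theory of semi-simple and finitary labels, and the transfer to subshifts through $\beta\mathbb Z$.
2. **WAP is then used to compute the height.** Lemma 2 shows that height and height\* obey the same one-step recursion. This removes the calculation of the two transfinite sequences for sums and unions of labels, and the theorems transferring them to subshifts. It also gives height\* for every $\alpha$.
3. **Asymptotic pairs need not be classified.** The bonding maps in Theorem 2 are limits of large powers of $S$, so they collapse all asymptotic pairs.

Sections 2 and 3 contain the whole proof of Theorem 1, and Section 4 proves Theorem 2. Section 5 is not needed for either theorem. It checks the additional assertions about labels in [2, Theorem 5.35] and recovers the other examples announced at the start of [2].

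## 2. Two facts about WAP subshifts

Write $X_x$ for the orbit closure of $x\in\{0,1\}^{\mathbb Z}$. The first lemma is classical (Grothendieck [5], Ellis and Nerurkar [3]).

**Lemma 1.** *Suppose that*
$$\lim_i\lim_j x(s_i+t_j)=\lim_j\lim_i x(s_i+t_j)$$
*for all integer sequences for which both sides exist. Then $X_x$ is WAP.*

*Proof.* Let $p\in E(X_x)$. Since $p$ commutes with $S$, it suffices to show that $f(y)=(py)(0)$ is continuous. Suppose $S^{s_i}x\to y$. Choose $t_j$ with $S^{t_j}x\to px$ and $S^{t_j}y\to py$. Then
$$f(S^{s_i}x)=\lim_jx(s_i+t_j),\qquad f(y)=\lim_j\lim_i x(s_i+t_j).$$
So every convergent subsequence of $f(S^{s_i}x)$ tends to $f(y)$. Thus each $y$ has an open neighbourhood $O_y$ such that $f=f(y)$ at all points of the orbit of $x$ in $O_y$. If $y'\in O_y$, then $O_y\cap O_{y'}$ meets that orbit, so $f(y')=f(y)$. ∎

A factor map $\pi:X\to Y$ satisfies $\pi R(x)=R(\pi x)$, by compactness. It also commutes with closures and with decreasing intersections of closed sets. By induction,
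$$\pi Z_\beta(X)=Z_\beta(Y).\tag{1}$$

Let $h(x)$ be the least $\beta$ with $Z_\beta(X_x)=\{e\}$, and let $h^*(x)$ be the least $\beta$ with $x\in Z^*_\beta$. When they exist, these are the height and height\* of $X_x$. (For the latter, note that $R(y)\subseteq R(x)$ for $y\in X_x$.) Both are shift invariant, and $h(e)=h^*(e)=0$.

**Lemma 2.** *Let $x\ne e$ and let $X_x$ be WAP. Suppose that $h(y)$ and $h^*(y)$ exist and agree for all $y\in R(x)$. Then*
$$h(x)=h^*(x)=\alpha+1,\qquad\text{where }\ \alpha=\sup_{y\in R(x)}h(y).$$

*Proof.* Let $A=\bigcap_m\overline{\{S^n:|n|\ge m\}}\subseteq E(X_x)$. By compactness, $R(z)=Az$ for all $z\in X_x$. Each $p\in A$ is continuous, so it is a factor map $X_x\to X_{px}$. By (1),
$$Z_{\beta+1}(X_x)=\overline{\bigcup_{p\in A}pZ_\beta(X_x)}=\overline{\bigcup_{y\in R(x)}Z_\beta(X_y)}.$$
Thus $Z_{\beta+1}(X_x)=\{e\}$ if and only if $\beta\ge\alpha$. By definition, $x\in Z^*_{\beta+1}$ if and only if $\beta\ge\alpha$.

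It remains to see that $h(x)$ and $h^*(x)$ are successor ordinals. Neither is $0$, and $h^*(x)$ is not a limit by definition. Every $Z_\beta(X_x)\neq\{e\}$ is invariant and so meets the compact set $\{y:y(0)=1\}$. A decreasing intersection of such sets meets it too, so $h(x)$ is not a limit. ∎

## 3. Proof of Theorem 1

### Graphs

All graphs are simple, with vertex sets contained in $\mathbb N$. We identify a set of vertices with the subgraph it induces. A *clique* is a finite, possibly empty, set of pairwise adjacent vertices. Let $N(K)$ be the set of vertices adjacent to every vertex of $K$. Thus $N(K)\cap K=\emptyset$, and $N(\emptyset)$ is the whole graph. Convergence of sets means pointwise convergence of their indicators.

A graph is *rayless* if it has no infinite path with distinct vertices. In particular, it has no infinite complete subgraph.

**Lemma 3.** *Let $K_1,K_2,\dots$ be cliques of a rayless graph, and let $W$ be the set of vertices that lie in $N(K_j)$ for all large $j$.*

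*(a) If $\bigcup_jK_j$ is infinite, then $W$ is finite.*

*(b) If $N(K_j)\to W$, then $W$ is finite or equals $N(K_j)$ for infinitely many $j$. In either case $W\subseteq N(K_j)$ for infinitely many $j$.*

*Proof.* (a) Any two vertices of $W$ have infinitely many common neighbours, namely the vertices of $\bigcup_{j\ge m}K_j$ for a large $m$. If $W$ were infinite, any finite path ending in $W$ could be extended, through an unused common neighbour, to an unused vertex of $W$. Repeating this gives an infinite path.

(b) If $W$ is infinite, then by (a) some clique $K$ occurs infinitely often in the sequence, and $W=N(K)$. ∎

Define the *clique rank* of a rayless graph by
$$d(G)=\sup_{v\in G}\bigl(d(N(v))+1\bigr),\qquad d(\emptyset)=0.$$
The recursion is well founded because there is no infinite complete subgraph. By induction, $d(W)\le d(G)$ for every induced subgraph $W$. Hence
$$d(W)<d(G)\quad\text{if }W\subseteq N(K)\text{ for a nonempty clique }K.\tag{2}$$

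The rank of a disjoint union is the supremum of the ranks. The *cone* over $G$ is obtained by adding one vertex, the apex, adjacent to all of $G$. It has rank $d(G)+1$ by induction, since the neighbourhood of the apex is $G$ and that of any other vertex $v$ is the cone over $N(v)$. Define
$$G_\alpha=\text{the disjoint union of the cones over }G_\beta,\quad\beta<\alpha.$$
By induction, $G_\alpha$ is countable and $d(G_\alpha)=\alpha$. It is also rayless: an infinite path would lie in one cone, and a tail of it would avoid the apex. (Building rayless graphs in this way goes back to Schmidt [7].)

Theorem 1 therefore follows once we attach to each rayless graph $G$ a countable transitive WAP subshift with height and height\* equal to $d(G)+1$.

### The subshift of a graph

Fix an odd base $b\ge3$ and let $D$ be $\{-1,1\}$ or $\{1\}$. The reader may take $b=3$ and $D=\{-1,1\}$. Fix a colouring $c:\{0,1,2,\dots\}\to\mathbb N$ that uses every colour infinitely often.

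Every integer has a unique finite expansion $n=\sum_i\varepsilon_ib^i$ with integer digits $|\varepsilon_i|<b/2$. Put $K(n)=\{c(i):\varepsilon_i\ne0\}$. For any graph $G$, define $x_G\in\{0,1\}^{\mathbb Z}$ as follows:

> $x_G(n)=1$ if and only if the nonzero digits of $n$ lie in $D$, their positions have distinct colours, and $K(n)$ is a clique of $G$.

In particular $x_G(0)=1$. Let $X_G$ be the orbit closure of $x_G$.

Suppose that $x_G(u)=1$ and that $s$ and $u$ have no nonzero digit in a common position. Then adding them involves no carries, so
$$x_G(s+u)=x_{N(K(u))}(s).\tag{3}$$
In particular, for $v\in G$ and $\varepsilon\in D$,
$$S^{\varepsilon b^i}x_G\to x_{N(v)}\quad\text{as }i\to\infty\text{ with }c(i)=v.\tag{4}$$

**Lemma 4.** *Let $G$ have no infinite complete subgraph.*

*(a) Any sequence $n_j$ with $x_G(n_j)=1$ has a subsequence along which each digit is eventually constant. Only finitely many of the limiting digits are nonzero.*

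*(b) Suppose $S^{t_j}x_G\to y\ne e$. Along a subsequence we can write $t_j=a+u_j$, where $x_G(u_j)=1$, each digit of $u_j$ is eventually $0$, and $N(K(u_j))$ converges to a set $W$. Moreover $y=S^ax_W$.*

*Proof.* (a) A diagonal argument gives the subsequence. The positions of the nonzero limiting digits have distinct, pairwise adjacent colours, so there are finitely many.

(b) Choose $k$ with $y(k)=1$. Then $x_G(t_j+k)=1$ for large $j$. Apply (a) to $t_j+k$. For large $j$, erase the finitely many nonzero limiting digits from $t_j+k$ and call the result $u_j$. Then $a=t_j-u_j$ is constant, $x_G(u_j)=1$, and each digit of $u_j$ is eventually $0$.

Pass to a subsequence along which $N(K(u_j))$ converges, say to $W$. For fixed $s$ and large $j$, (3) gives
$$x_G(s+u_j)=x_{N(K(u_j))}(s)=x_W(s).$$
Hence $y=S^ax_W$. ∎

**Proposition 5.** *If $G$ is rayless, then $X_G$ is countable and WAP, and $h(x_G)=h^*(x_G)=d(G)+1$.*

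*Proof.* **Countability.** By Lemmas 4(b) and 3(b), every point other than $e$ is a shift of some $x_W$, where $W$ is finite or of the form $N(K)$ for a clique $K$. There are countably many such $W$.

**WAP.** We apply Lemma 1. Suppose both iterated limits of $x_G(s_i+t_j)$ exist. By symmetry, it suffices to show that if $\lim_i\lim_j$ equals $1$, then so does $\lim_j\lim_i$. Passing to subsequences changes neither limit.

We may assume that $S^{t_j}x_G\to y$ and that $y(s_i)=1$ for all $i$. Apply Lemmas 4(b) and 3(b), and move the constant $a$ from $t_j$ to $s_i$. We may then assume that
$$t_j=u_j,\qquad x_W(s_i)=1,\qquad W\subseteq N(K(u_j))\qquad\text{for all }i,j.$$
By Lemma 4(a), we may also assume that, outside a finite set $F$ of positions, each digit of $s_i$ is eventually $0$.

Fix any $j$ so large that $u_j$ has no nonzero digit in $F$. For large $i$, the integers $s_i$ and $u_j$ have no nonzero digit in a common position. By (3),
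$$x_G(s_i+u_j)=x_{N(K(u_j))}(s_i)\ge x_W(s_i)=1.$$
So $\lim_j\lim_i$ equals $1$.

**Height.** We use induction on $d(G)$. Let $y\in R(x_G)$ with $y\ne e$, and apply Lemma 4(b) with $|t_j|\to\infty$. Then $K(u_j)\neq\emptyset$ for large $j$. By Lemma 3(b) and (2), $y=S^ax_W$ with $d(W)<d(G)$. Therefore
$$h(y)=h^*(y)=d(W)+1\le d(G).$$
By (4), $R(x_G)$ contains $x_{N(v)}$ for each vertex $v$, and $h(x_{N(v)})=d(N(v))+1$. Thus $\sup_{y\in R(x_G)}h(y)=d(G)$, and Lemma 2 completes the proof. ∎

Taking $G=G_\alpha$ proves Theorem 1.

## 4. Proof of Theorem 2

Take $D=\{-1,1\}$ and ordinals $\alpha_k<\lambda$ with supremum $\lambda$. Let $H_0=\emptyset$. Let $H_{k+1}$ be the disjoint union of a copy of $G_{\alpha_k}$ and the cone over $H_k$, with apex $v_k$. Number the vertices of $\bigcup_kH_k$ by natural numbers. Each $H_k$ is rayless, $d(H_k)<\lambda$, and $\sup_kd(H_k)=\lambda$. Write $x_k=x_{H_k}$ and $X_k=X_{H_k}$.

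Let $p_k^+$ and $p_k^-$ be cluster points in $E(X_{k+1})$ of $S^{b^i}$ and $S^{-b^i}$ respectively, as $i\to\infty$ with $c(i)=v_k$. Both are continuous and commute with $S$. By (4), both send $x_{k+1}$ to $x_k$. They are therefore the same factor map $p_k:X_{k+1}\to X_k$. Let
$$Y=\Bigl\{(y_k)\in\prod_kX_k:\ p_ky_{k+1}=y_k\text{ for all }k\Bigr\},$$
with the coordinatewise shift $T$. Write $e$ also for $(e,e,\dots)$. The projections $Y\to X_k$ are factor maps.

**Transitivity and WAP.** The point $\xi=(x_k)$ has a dense orbit, because the open sets depending on a single coordinate form a base. Each element of $E(Y)$ acts on the $k$th coordinate by an element of $E(X_k)$, so it is continuous.

**Height.** By (1), $Z_\beta(Y)=\{e\}$ if and only if $\beta\ge d(H_k)+1$ for all $k$. This holds exactly when $\beta\ge\lambda$.

**Scrambling.** A minimal subset of $Y$ lies in every $Z_\beta(Y)$, so it is $\{e\}$. Hence $\{(e,e)\}$ is the only minimal subset of $Y\times Y$. It lies in the forward and backward limit sets of every pair, which gives the $\liminf$ condition in both time directions.

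Suppose $\operatorname{dist}(T^ny,T^ny')\to0$ as $n\to+\infty$, or as $n\to-\infty$. Using $p_k^+$ or $p_k^-$ respectively, we get $p_ky_{k+1}=p_ky'_{k+1}$ for all $k$. Thus $y=y'$.

**Countability.** Let $y=\lim_jT^{t_j}\xi$ be neither $e$ nor in the orbit of $\xi$. Choose $m$ with $y_m\neq e$, and apply Lemma 4(b) to $H_m$ to obtain $a$, $u_j$ and $W$. For large $j$, $K(u_j)$ is a nonempty clique of $H_m$. For $k\ge m$, its common neighbours in $H_k$ are its common neighbours in $H_m$ together with $v_m,\dots,v_{k-1}$. By (3),
$$y_k=S^ax_{W\cup\{v_m,\dots,v_{k-1}\}}\qquad(k\ge m).$$
So $y$ is determined by $(m,a,W)$. By Lemma 3(b), there are countably many such triples. ∎

## 5. Complements

### The formulation in terms of labels

Theorem 5.35 of [2] also says that the examples come from a simple, finitary label with the corresponding heights. We recall the definitions and check this for all $\alpha$.

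A *label* is a downward closed set $M$ of finitely supported vectors in $\mathbb Z_{\ge0}^{\mathbb N}$. Put $M-r=\{w\ge0:w+r\in M\}$. Let $\Theta(M)$ be the closure of the set of all $M-r$, and let $\Theta'(M)$ be the closure of the set of those with $r\neq0$.

For a graph $H$, put $M_H=\{1_K:K\text{ a clique of }H\}$. Then $M_H-r=M_{N(K)}$ if $r=1_K$ for a clique $K$, and $M_H-r=\emptyset$ otherwise.

Let $G=G_\alpha$ and $M=M_G$. Use the base of [2], and colour digit positions by the partition fixed there. Then the subshifts $X(M)$ and $X_+(M)$ of [2] are, by definition, our $X_G$ for $D=\{-1,1\}$ and $D=\{1\}$. Proposition 5 covers both.

**$M$ is finitary.** This means that $M$ is coordinatewise bounded and that $\liminf_j(M-r_j)$ is finite whenever $\bigcup_j\operatorname{supp}r_j$ is infinite. The first condition is clear, and the second is Lemma 3(a).

**$M$ is simple.** This means that the set of all $M-r$ is closed. It suffices to show, by induction on $\alpha$, that
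$$\mathcal N(G)=\{N(K):K\text{ a nonempty clique}\}$$
is closed. For the cone over $H$ with apex $v$, this family is
$$\mathcal N(H)\cup\{H\}\cup\{W\cup\{v\}:W\in\mathcal N(H)\},$$
which is closed if $\mathcal N(H)$ is. In a disjoint union of cones, a convergent sequence either has infinitely many terms from one cone or tends to $\emptyset$. Finally, $\emptyset=N(K)$ for any maximal clique $K$.

**$M$ has height $\alpha+1$.** Put $\Psi_0=\Theta(M)$ and $\Psi_{\beta+1}=\overline{\{L-r:L\in\Psi_\beta,\ r\ne0\}}$, with intersections at limits. The assertion means that $\Psi_\alpha=\{\emptyset,\{0\}\}$.

For a clique $K$, the vector $1_K$ belongs to some member of $\Psi_\beta$ if and only if $d(N(K))\ge\beta$. This follows by induction, since containing a given vector is a clopen condition on labels. Indeed, each side holds for $K$ at $\beta+1$ exactly when it holds at $\beta$ for some $K\cup\{v\}$ with $v\in N(K)$. Limit stages follow by compactness. By (2), only $K=\emptyset$ remains at $\beta=\alpha$. The empty label lies in every $\Psi_\beta$, so the assertion follows.

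**$M$ has height\* $\alpha+1$.** Put $\Psi_0^*=\{\emptyset\}$ and $\Psi^*_{\beta+1}=\{L\in\Theta(M):\Theta'(L)\subseteq\Psi^*_\beta\}$, with unions at limits. The assertion means that $\Psi^*_\alpha=\Theta'(M)$.

By Lemma 3(b) and (2), each nonempty member of $\Theta'(M_H)$ is $M_W$ with $d(W)<d(H)$. These $W$ include the neighbourhood in $H$ of every vertex of $H$. By induction, a label $M_H\in\Theta(M)$ lies in $\Psi^*_\beta$ if and only if $d(H)<\beta$. Since $\Theta(M)=\Theta'(M)\cup\{M\}$, the assertion follows.

### The other announced examples

As in [2], call $I\subseteq\mathbb Z$ *independent* for a subshift if the subshift projects onto $\{0,1\}^I$. The subshift is *null* if its independent sets have bounded size, and *tame* if they are all finite.

For each vertex $v$, choose $n_v=b^i$ with $c(i)=v$. Then $x_W(n_v)=1$ exactly when $v\in W$. Iterating (4) shows that $X_G$ contains $x_W$ whenever $W$ is a limit of sets $N(K)$, with $K$ a clique.

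* **Null and non-null WAP subshifts.** Points of $X_{G_0}$ contain at most one $1$, so this subshift is null. For a clique $K$ and $J\subseteq K$ we have $N(J)\cap K=K\setminus J$, so $\{n_v:v\in K\}$ is independent. Since $G_\omega$ has arbitrarily large cliques, $X_{G_\omega}$ is WAP but not null.

* **A recurrent non-tame subshift.** Let $G$ be the complete graph on $\mathbb N$. Then $X_G$ contains $x_W$ for every $W\subseteq\mathbb N$, so it is not tame. Also $x_G=\lim_vx_{N(v)}\in R(x_G)$, so $x_G$ is recurrent.

* **A locally equicontinuous subshift that is not hereditarily almost equicontinuous (HAE).** Let $G$ be bipartite with an infinite part $P$, such that every finite subset of $P$ is the neighbourhood of a vertex in the other part. Then $X_G$ contains $x_W$ for every $W\subseteq P$. A subshift is HAE if and only if it is countable [4], so $X_G$ is not HAE. In Lemma 4(b) with $|t_j|\to\infty$, every clique of $W$ extends by the nonempty clique $K(u_j)$ for large $j$. So passing to a nonzero limit point lowers the maximal clique size, and three applications of $R$ leave only $e$. Hence $x\notin R(x)$ for $x\ne e$. Every point is thus isolated in its orbit closure, and so is an equicontinuity point of that closure. This is local equicontinuity.
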